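# One code for clusters and $r$-Stirling permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde, Troyka and Zhuang proved that descents, peaks and left peaks of inverse $2134\cdots(r+1)$-clusters are distributed like three plateau statistics of $r$-Stirling permutations. Their proof compares four recurrences. We give a short bijective proof: both families are encoded by the same integer sequences, and one table reads all six statistics off the code. The bijection also preserves the statistics as sets.

## 1. The theorem

Fix $r\ge2$. Write $[n]=\{1,\dots,n\}$ and $m_j=r(j-1)+1$.

**Inverse clusters.** Let $\mathcal P_{r,k}$ be the set of permutations $\pi$ of $[rk+1]$ such that $\pi^{-1}$ has a consecutive occurrence of $2134\cdots(r+1)$ starting at each of the positions $m_1,\dots,m_k$. Since $\pi^{-1}(a)$ is the position of $a$ in $\pi$, this says that, for each $m\in\{m_1,\dots,m_k\}$,

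$$m+1,\ m,\ m+2,\ \dots,\ m+r\quad\text{appear in }\pi\text{ in this order.}\tag{1}$$

An entry of $\pi$ is a *descent* if the next entry is smaller. A descent is a *peak* if the previous entry is smaller, and a *left peak* if it is a peak or the first entry. Their numbers are $\operatorname{des}$, $\operatorname{pk}$ and $\operatorname{lpk}$.

**$r$-Stirling permutations** [2]. Let $\mathcal Q_{r,k}$ be the set of words $\rho$ with $r$ copies of each of $1,\dots,k$ in which no entry between two copies of $j$ is smaller than $j$.

An entry of $\rho$ is a *plateau* if the next entry is equal to it. A plateau is *leading* if it is the first copy of its value. A plateau is an *ascent-plateau* if the previous entry is smaller, and a *left ascent-plateau* if it is an ascent-plateau or the first entry. Their numbers are $\operatorname{lplat}$, $\operatorname{ascplat}$ and $\operatorname{lascplat}$. By the defining condition on $\rho$, every left ascent-plateau is leading.

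In both families we call $k$ the *order*.

**Theorem 1** (Elizalde–Troyka–Zhuang [1, Theorem 1.1]). *For all $r\ge2$ and $k\ge1$, the pairs $(\operatorname{des},\operatorname{pk})$ and $(\operatorname{des},\operatorname{lpk})$ on $\mathcal P_{r,k}$ are equidistributed, respectively, with $(\operatorname{lplat},\operatorname{ascplat})$ and $(\operatorname{lplat},\operatorname{lascplat})$ on $\mathcal Q_{r,k}$.*

### Previous work

The only proof I know is the original one [1, Propositions 2.1–2.5]. It characterizes $\mathcal P_{r,k}$, grows both families by inserting largest entries, and derives a four-term recurrence for each of the four pairs. Each recurrence requires sorting the insertion positions into four types and counting each type. Two of the derivations are written out, and two are omitted as similar.

Recording insertions in a code is a classical idea. It underlies Gessel's bijection between $r$-Stirling permutations and increasing trees, proved in detail by Janson, Kuba and Panholzer [3]. For $r=2$, Ma and Yeh [5] constructed bijections by labelling insertion positions, and Ma, Qi, Yeh and Yeh [4] read the sets of plateaus and left ascent-plateaus from an insertion code.

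### What is new

We keep the two insertion rules of [1], which we reprove, and replace all four recurrences and their case analyses by one code common to both families. Instead of counting how an insertion changes each statistic, we follow one entry and ask whether anything is ever inserted next to it. This proves both halves of Theorem 1 at once, in a stronger form.

The *$j$th key* of $\pi\in\mathcal P_{r,k}$ is the entry $m_j+1$. The *$j$th key* of $\rho\in\mathcal Q_{r,k}$ is the first copy of $j$.

**Theorem 2.** *All six statistics count only keys. There is a bijection $\pi\mapsto\rho$ from $\mathcal P_{r,k}$ to $\mathcal Q_{r,k}$ such that, for every $j\in[k]$, the $j$th key of $\pi$ is a descent, left peak or peak if and only if the $j$th key of $\rho$ is, respectively, a leading plateau, left ascent-plateau or ascent-plateau.*

Theorem 1 follows by counting keys. The next section is the entire proof, and it uses no outside results.

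## 2. Proof of Theorem 2

**Growth.** The words of order $0$ are $\pi=1$ and the empty word $\rho$. A *slot* is a gap between entries or at an end of a word, except that the right end of $\pi$ is not a slot. In either family, a word of order $j-1$ thus has $m=m_j$ slots. The words of order $j$ are obtained, each exactly once, by choosing a word of order $j-1$ and one of its slots, and applying this rule:

- for $\mathcal P$, put $m+1$ in the slot and append $m+2,\dots,m+r$ at the right end;
- for $\mathcal Q$, put $r$ copies of $j$ in the slot.

For $\mathcal Q$, this holds because the condition on the largest value says exactly that its copies are adjacent. For $\mathcal P$, the entries $1,\dots,m$ must form a word of order $j-1$, which by induction ends in its largest entry $m$. The rule then restates (1), and the new word again ends in its largest entry.

**The code.** Give the initial slot the label $1$. At step $j$, let $c_j$ be the label of the chosen slot. Pass this label to the slot just before the new key, and let the other old slots keep their labels. Label the remaining $r$ slots $m_j+1,\dots,m_j+r$ from left to right. Thus the slot just after the new key gets the label $m_j+1$, and the left end always has the label $1$.

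The labels available at step $j$ are exactly $1,\dots,m_j$. So the code $(c_1,\dots,c_k)$ is a bijection from each family onto

$$[m_1]\times\cdots\times[m_k].$$

Match $\pi$ with the word $\rho$ that has the same code.

**The statistics.** Each step adds only entries larger than all the old ones. So once an entry acquires a new neighbour on one side, it has a larger neighbour on that side forever.

When a non-key of $\pi$ is created, it is last or is followed by a larger entry, so it never becomes a descent. Leading plateaus of $\rho$ are keys by definition. The other four notions are special cases of these two, so only keys are counted.

When the $j$th key is created, it is a descent in $\pi$, because it is put before an old entry. In $\rho$ it is a leading plateau, because $r\ge2$. In both words, it has no left neighbour if $c_j=1$ and a smaller one otherwise. It acquires a new left neighbour exactly if the label $c_j$ is chosen again, and a new right neighbour exactly if the label $m_j+1$ is chosen. Hence the three conditions in each row below are equivalent.

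| Condition on the code | $j$th key of $\pi$ | $j$th key of $\rho$ |
|---|---|---|
| $m_j+1\notin\{c_{j+1},\dots,c_k\}$ | descent | leading plateau |
| the first condition, and $c_j\notin\{c_{j+1},\dots,c_k\}$ | left peak | left ascent-plateau |
| both conditions above, and $c_j\ne1$ | peak | ascent-plateau |

This proves Theorem 2, and with it Theorem 1. ∎

## 3. An example and two by-products

Take $r=2$ and the code $(1,1,5)$. Keys are bold, and slot labels are in parentheses.

$$
\begin{array}{c|c|c}
 & \pi & \rho\\ \hline
\text{start} & {}_{(1)}\,1 & {}_{(1)}\\
c_1=1 & {}_{(1)}\,\mathbf 2\,{}_{(2)}\,1\,{}_{(3)}\,3 & {}_{(1)}\,\mathbf 1\,{}_{(2)}\,1\,{}_{(3)}\\
c_2=1 & {}_{(1)}\,\mathbf 4\,{}_{(4)}\,\mathbf 2\,{}_{(2)}\,1\,{}_{(3)}\,3\,{}_{(5)}\,5 & {}_{(1)}\,\mathbf 2\,{}_{(4)}\,2\,{}_{(5)}\,\mathbf 1\,{}_{(2)}\,1\,{}_{(3)}\\
c_3=5 & \mathbf 4\ \mathbf 2\ 1\ 3\ \mathbf 6\ 5\ 7 & \mathbf 2\ 2\ \mathbf 3\ 3\ \mathbf 1\ 1
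\end{array}
$$

In both final words, the three rows of the table in Section 2 hold for $j\in\{1,2,3\}$, $j\in\{2,3\}$ and $j\in\{3\}$, respectively.

The table also gives a product formula.

**Corollary 3.** *Let $A\subseteq D\subseteq[k]$. The number of $\pi\in\mathcal P_{r,k}$ in which every key indexed by $D$ is a descent and every key indexed by $A$ is a left peak is*

$$\prod_{j=1}^{k}\bigl(m_j-|D\cap[j-1]|-|A\cap[j-1]|\bigr).$$

*For peaks in place of left peaks, replace $|A\cap[j-1]|$ by $|A\cap[j]|$. The same formulas hold for the corresponding statistics on $\mathcal Q_{r,k}$.*

*Proof.* Choose $c_1,\dots,c_k$ in turn. By the table, step $i$ bans the label $m_i+1$ from later use if $i\in D$, and also bans $c_i$ if $i\in A$. No label is banned twice: $c_i$ avoids all previously banned labels, while $m_i+1$ exceeds those labels and $c_i$. So the $j$th factor counts the choices for $c_j$.

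For peaks, $c_j$ must also avoid $1$ when $j\in A$. In that case the label $1$ is never among the banned labels, so exactly one more choice is lost at each $j\in A$. ∎

Taking $A=D=[k]$ shows that exactly $\prod_{j=1}^{k-1}((r-2)j+1)$ members of $\mathcal P_{r,k}$ have $k$ left peaks. This is Conjecture 5.3 of [1], whose authors ask for a bijection between these permutations and $\mathcal P_{r-2,k}$. For $r\ge4$, where that family is defined, the proof supplies one. Replace each $c_j$ by its rank among the $(r-2)(j-1)+1$ labels not banned before step $j$, and read the result as the code of a member of $\mathcal P_{r-2,k}$.

## References

1. S. Elizalde, J. M. Troyka and Y. Zhuang, *Statistics on clusters and $r$-Stirling permutations*, arXiv:2209.12436. Numbering follows the version dated May 17, 2023.
2. I. Gessel and R. P. Stanley, *Stirling polynomials*, J. Combin. Theory Ser. A 24 (1978), 24–33.
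3. S. Janson, M. Kuba and A. Panholzer, *Generalized Stirling permutations, families of increasing trees and urn models*, J. Combin. Theory Ser. A 118 (2011), 94–114; arXiv:0805.4084.
4. S.-M. Ma, H. Qi, J. Yeh and Y.-N. Yeh, *Stirling permutation codes*, arXiv:2210.11372.
5. S.-M. Ma and Y.-N. Yeh, *Stirling permutations, cycle structures of permutations and perfect matchings*, Electron. J. Combin. 22(4) (2015), P4.42; arXiv:1503.06601.
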